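\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Decomposing the complement of a union of cubes\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the following question.

\emph{Cube decomposition problem (CDP):} Given $n$ axis-parallel cubes in $\RR^d$ whose union has $\kappa$ vertices, how many boxes are needed to partition the complement of the union?

For $d=3$, Agarwal, Sharir and Steiger showed that $O(\kappa\log^4 n)$ boxes suffice, leaving higher dimensions open. We show that their theorem does not extend. For every $d\ge 6$ there are $n$ unit cubes in general position with $\kappa=O(n)$ whose complement needs $\Omega(n^{3/2})$ pieces. This holds even if the pieces are semialgebraic sets of bounded complexity and may overlap, and the exponent grows to $\Omega(\sqrt d)$ with the dimension. We also determine the worst case in terms of $n$, up to logarithmic factors, in every dimension: $O(n^{\lceil d/2\rceil}\log^d n)$ boxes suffice, and $O(n^{\lfloor d/2\rfloor}\log^d n)$ suffice for congruent cubes. Both exponents are optimal.
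\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the following partitioning problem. All boxes and cubes are axis-parallel, and the dimension $d\ge2$ is fixed.

\paragraph{Cube decomposition problem (CDP).}
Let $U$ be the union of $n$ cubes in $\RR^d$, let $\kappa$ be its number of vertices, and let $W$ be a box containing $U$ in its interior. The \emph{free space} $F$ is the closure of $W\setminus U$. A \emph{decomposition} of $F$ is a family of boxes such that
\begin{enumerate}
\item the interiors of the boxes are pairwise disjoint,
\item the union of the boxes is $F$.
\end{enumerate}
How small can a decomposition be made, in terms of $n$ and in terms of $\kappa$?

\medskip
The free space can be complicated, and many geometric algorithms first break it into pieces of constant description. For example, the number of pieces governs the size of cuttings and the cost of divide and conquer by random sampling \cite{CS}. One hopes that this number is not much larger than the complexity of the free space. For general objects this has been a longstanding difficulty even in three dimensions; see \cite{AES}.

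Some bounds are immediate. Cutting along all facet hyperplanes gives $O(n^d)$ boxes. In the other direction, if the cubes are in general position then every vertex of $U$ is a corner of some box of the decomposition (Section~\ref{sec:prelims}), so at least $\kappa/2^d$ boxes are needed. The largest possible $\kappa$ has order $n^{\lceil d/2\rceil}$, or $n^{\lfloor d/2\rfloor}$ for congruent cubes \cite{BSTY}. Thus one can hope for two kinds of upper bound: a \emph{worst-case} bound matching these powers of $n$, and an \emph{output-sensitive} bound $\kappa\polylog n$. We prove the first in all dimensions and disprove the second in dimension six and higher.

\subsection{Related work}

In the plane, vertical segments drawn from the vertices give a decomposition of size $O(\kappa)$. For $d=3$, Agarwal, Sharir and Steiger \cite{ASS} constructed one of size $O(\kappa\log^4 n)$. Their construction is specific to three dimensions, and its extension to higher dimensions was left open.

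In higher dimensions, Kaplan, Rubin, Sharir and Verbin \cite{KRSV} obtained decompositions of size $O(n^{\lfloor d/2\rfloor})$ for orthants that all point in the same direction. For cubes, the best bounds we know of follow from the partition of Overmars and Yap \cite{OY}. It has $O(n^{d/2})$ cells, and inside each cell the cubes look like $O(\sqrt n)$ slabs. One deduces decompositions of size $O(n^{(d+1)/2})$ for arbitrary cubes and $O(n^{d/2})$ for congruent cubes. These exceed the largest possible $\kappa$ by a factor $\sqrt n$ for arbitrary cubes in even dimension, and for congruent cubes in odd dimension.

Without a restriction on the shape of the obstacles, output-sensitive bounds are known to fail. Chazelle \cite{Chazelle} gave a polyhedron with $n$ vertices that needs $\Omega(n^2)$ convex pieces. Three interlaced families of disjoint rods in $\RR^3$ have a complement that needs $\Omega(n^{3/2})$ boxes; see Paterson and Yao \cite{PY}. Such examples rely on long thin features, and by \cite{ASS} they cannot be imitated by cubes in $\RR^3$.

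Our lower bound uses the gap between unambiguous DNF width and certificate complexity. This gap was studied by G\"o\"os \cite{Goos} in connection with the clique versus independent set problem. Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK} showed that it can be nearly quadratic, and Pabbaraju \cite{Pabbaraju} removed the logarithmic losses.

\subsection{Our results}

The first theorem determines the worst case of CDP up to logarithmic factors.

\begin{theorem}[worst-case upper bound]\label{thm:upper}
The free space of any $n\ge2$ cubes in $\RR^d$ has a decomposition into $O(n^{\lceil d/2\rceil}\log^d n)$ boxes. If the cubes are congruent, it has one into $O(n^{\lfloor d/2\rfloor}\log^d n)$ boxes. Neither power of $n$ can be lowered.
\end{theorem}

This removes the factor $\sqrt n$ in both cases mentioned above, at the cost of logarithms. In the other two parity cases the bounds from \cite{OY} were already optimal.

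The second theorem rules out output-sensitive bounds, for pieces much more general than boxes. A \emph{$b$-cell} is a subset of $\RR^d$ defined by a Boolean combination of sign conditions on at most $b$ polynomials, each of degree at most $b$. Boxes and simplices are $b$-cells for a suitable $b=b(d)$.

\begin{theorem}[no output-sensitive bound]\label{thm:lower}
For each $d\ge6$ there is an exponent $\alpha_d\ge 3/2$ with the following property. For every fixed $b$ and every $n$, there are $n$ unit cubes in general position in $\RR^d$ such that $\kappa=O(n)$, and any family of $b$-cells whose union is the free space has $\Omega(n^{\alpha_d})$ members. One can take $\alpha_d\ge 2-1/k$ for every integer $k\ge2$ with $d\ge 4k-2$, and $\alpha_d=\Omega(\sqrt d)$ as $d\to\infty$.
\end{theorem}

In particular, there is no bound $O((n+\kappa)^c)$ with $c$ independent of the dimension. We do not decide whether $\kappa\polylog n$ boxes suffice for $d=4$ and $d=5$.

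\subsection{Techniques}

For Theorem~\ref{thm:upper} we treat the coordinates one at a time, as in a vertical decomposition \cite{CEGS}. The trouble with that method is that it overlays the obstacles below a region with those above it. We instead cut each free segment into dyadic intervals, as in a range tree, so that each piece has to remember only one obstacle. The main step is the count. Every resulting box can be charged to a vertex of the union of one of $O(\log^d n)$ families, obtained by rounding one side of every cube outward (Lemma~\ref{lem:decomposition}). The rounded cubes are no longer cubes. However, their intervals are nested exactly as before, and this is all that the bound on the union complexity requires (Lemma~\ref{lem:vertices}).

For Theorem~\ref{thm:lower} we represent each Boolean variable by two interlocking staircases in a coordinate plane, and each term of a DNF by a product of staircases. Passing from an interval to a quadrant by doubling a coordinate is a familiar device from Klee's measure problem; see, e.g., \cite{Chan}. If the DNF is unambiguous, different terms give disjoint sets, so the number of vertices is governed by the width. The number of pieces is governed by the certificate complexity. The smallest instance is a six-dimensional version of the rods of \cite{PY}. To handle arbitrary $b$-cells we place the steps on a stretched grid, an idea of Bukh, Matou\v{s}ek and Nivasch \cite{BMN}. On such a grid a $b$-cell is a union of boundedly many product sets.

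\subsection{Organization}

Section~\ref{sec:prelims} fixes terminology and states the two results that we quote. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:construction} builds cubes from a formula and bounds the complexity of their union, and Section~\ref{sec:lower} uses them to prove Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelims}

A \emph{box} is a product of $d$ compact intervals of positive length. An \emph{$i$-facet} is a facet orthogonal to the $i$th axis. A family of $n$ boxes is in \emph{general position} if, in each coordinate, the $2n$ endpoints are distinct. A \emph{vertex} of the union of such a family is a point that is interior to no box and lies, for every $i$, on an $i$-facet of some box. The total number of faces of the union is proportional to the number of vertices.

\begin{theorem}[Boissonnat, Sharir, Tagansky and Yvinec \cite{BSTY}]\label{thm:BSTY}
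For $d\ge2$, the maximum number of vertices of the union of $n$ cubes in general position in $\RR^d$ is $\Theta(n^{\lceil d/2\rceil})$. For congruent cubes it is $\Theta(n^{\lfloor d/2\rfloor})$.
\end{theorem}

Every vertex $v$ is a corner of some box in any decomposition. Indeed, near $v$ and almost everywhere, the indicator of $F$ is $\prod_S\bigl(1-\prod_{i\in S}\chi_i\bigr)$. Here the sets $S$ partition $\{1,\dots,d\}$, and $\chi_i$ is the indicator of one side of the hyperplane $x_i=v_i$. The alternating sum of this function over the $2^d$ orthants at $v$ is $\pm1$, while the same sum is $0$ for a box that does not have $v$ as a corner.

A DNF formula has \emph{width} at most $k$ if each term has at most $k$ literals. It is \emph{unambiguous} if no input satisfies two terms. Equivalently, any two terms require opposite values of some variable. Let $f\colon\{0,1\}^D\to\{0,1\}$ and $f(z)=0$. A set $S$ of variables is a \emph{certificate} for $z$ if $f$ vanishes on all inputs that agree with $z$ on $S$. We write $C_0(f)$ for the maximum, over $z\in f^{-1}(0)$, of the size of a smallest certificate for $z$.

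\begin{theorem}[Pabbaraju \cite{Pabbaraju}]\label{thm:DNF}
For every $t\ge2$ there is an unambiguous DNF $f$ on $t^2$ variables with width $O(t)$ and $C_0(f)=\Omega(t^2)$.
\end{theorem}

Theorem~\ref{thm:DNF} is used only for the estimate $\alpha_d=\Omega(\sqrt d)$.

\section{A small decomposition}\label{sec:upper}

\begin{definition}
Let $\cB=(B_1,\dots,B_n)$ be a family of boxes in general position. A \emph{stretching} of $\cB$ is a family $(B_1',\dots,B_n')$ in general position, with $B_j\subseteq B_j'$ for all $j$, such that in every coordinate both the order of the lower endpoints and the order of the upper endpoints are the same as in $\cB$. Let $\kappa^*(\cB)$ be the maximum number of vertices of the union of a stretching of $\cB$.
\end{definition}

A stretching may create many new intersections. It does not change which intervals contain which, because containment is determined by the two orders.

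\begin{lemma}[stretched cubes have few vertices]\label{lem:vertices}
If $\cB$ consists of $n$ cubes in general position, then $\kappa^*(\cB)=O(n^{\lceil d/2\rceil})$. If the cubes are congruent, then $\kappa^*(\cB)=O(n^{\lfloor d/2\rfloor})$.
\end{lemma}

\begin{proof}
Fix a stretching $(B_1',\dots,B_n')$.

Suppose first that the cubes are congruent. In any one coordinate no interval contains another, so the intervals can be listed as $[l_j,u_j]$ with both $l_j$ and $u_j$ increasing. Such intervals can be turned into unit intervals \cite{Roberts}, and we recall how. Let $g$ be the piecewise linear function with $g(l_j)=u_j$ and slope one outside $[l_1,l_n]$. It is an increasing homeomorphism of $\RR$, and $g(x)-x$ is bounded below by a positive number. Map $[0,g(0)]$ linearly onto $[0,1]$, and extend this map to an increasing homeomorphism $\psi$ of $\RR$ by the rule $\psi(g(x))=\psi(x)+1$. Then $\psi(u_j)=\psi(l_j)+1$. Doing this in every coordinate turns the stretching into unit cubes without changing the number of vertices, and Theorem~\ref{thm:BSTY} applies.

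In general, index the original cubes by nondecreasing size. For $j<j'$, no interval of $B_{j'}'$ is contained in the corresponding interval of $B_j'$. Assign a vertex $v$ to the least $j$ with $v\in B_j'$, and to the face $G$ of $B_j'$ whose relative interior contains $v$. This face has dimension $e\le d-1$.

Fix $j$ and $G$, and consider the boxes $B_{j'}'$ with $j'>j$ that meet $G$. In each of the $e$ directions of $G$, the interval of such a box contains an endpoint of the interval of $G$. Hence their intersections with $G$ are also the intersections with $G$ of large congruent $e$-dimensional cubes, which we can take in general position. Every vertex assigned to $(j,G)$ is a vertex of the union of these cubes. For $e\ge2$, Theorem~\ref{thm:BSTY} bounds the number of such vertices by $O(n^{\lfloor e/2\rfloor})$. For $e=1$ the uncovered part of $G$ is an interval, so there are at most two, and for $e=0$ there is at most one. Summing over the $O(n)$ pairs $(j,G)$ gives
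\[
O\bigl(n^{1+\lfloor (d-1)/2\rfloor}\bigr)=O\bigl(n^{\lceil d/2\rceil}\bigr).\qedhere
\]
\end{proof}

The next lemma holds for arbitrary boxes.

\begin{lemma}[from vertices to boxes]\label{lem:decomposition}
The free space of a family $\cB$ of $n\ge2$ boxes in general position has a decomposition into $O(\kappa^*(\cB)\log^d n)$ boxes.
\end{lemma}

\begin{proof}
We call the members of $\cB$ \emph{obstacles}, and call a set \emph{free} if it meets no obstacle. After an increasing change of variable in each coordinate, we may assume that $W=[1,2n+2]^d$ and that all endpoints of obstacles are integers. Let $N=2^h$ be the least power of two greater than $2n+2$. A \emph{dyadic interval} is an open interval $(r2^s,(r+1)2^s)\subseteq(0,N)$ with integers $r,s\ge0$. A point is \emph{generic} if none of its coordinates is an integer.

\paragraph{The construction.}
We give a label to every generic free point $x\in W$, in $d$ steps. Step $i$ produces open intervals $I_i\subseteq J_i$ containing $x_i$, an integer $z_i$, and possibly an obstacle $O_i$. For $c>i$, let $X_c^{i}$ be the interior of the intersection of the $c$th intervals of $W$ and of all obstacles produced in the first $i$ steps. We maintain that
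\begin{equation}\label{eq:invariant}
x_c\in X_c^{i}\ \text{ for all } c>i,
\qquad\text{and}\qquad
J_1\times\dots\times J_i\times\{(x_{i+1},\dots,x_d)\}\ \text{ is free.}
\end{equation}
This holds for $i=0$.

In step $i$, let $K_i$ be the largest open interval with $x_i\in K_i\subseteq X_i^{i-1}$ for which
\[
J_1\times\dots\times J_{i-1}\times K_i\times\{(x_{i+1},\dots,x_d)\}
\]
is free. Its endpoints are integers. Let $I_i$ be the largest dyadic interval with $x_i\in I_i\subseteq K_i$, and let $P_i$ be the dyadic interval of twice the length that contains $I_i$. Since $K_i$ contains $I_i$ but not $P_i$, exactly one endpoint of $K_i$ lies in $P_i$. Call it $z_i$, and put $J_i=K_i\cap P_i$. Thus $J_i$ runs from the common endpoint of $I_i$ and $P_i$ to $z_i$. There are two cases.
\begin{itemize}
\item If $z_i$ is an endpoint of $X_i^{i-1}$, we call this a \emph{wall step} and produce no obstacle.
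\item Otherwise, $K_i$ is stopped at $z_i$ by an obstacle $O_i$, and we call this an \emph{obstacle step}. The $c$th interval of $O_i$ meets $J_c$ for $c<i$, and contains $x_c$ for $c>i$. By general position, $z_i$ determines $O_i$.
\end{itemize}
In both cases \eqref{eq:invariant} is preserved. The \emph{label} of $x$ is $(I_1,z_1,\dots,I_d,z_d)$. Its first $i$ pairs determine the intervals $J_1,\dots,J_i$, the obstacles produced so far, and the intervals $X_c^i$.

\begin{claim}\label{claim:product}
Fix the first $i$ pairs of the label of some point. The points whose labels begin with these pairs are exactly the generic $x$ that satisfy \eqref{eq:invariant} and have $x_c\in I_c$ for all $c\le i$.
\end{claim}

\begin{proof}
The conditions are necessary by construction. We prove that they are sufficient by induction on $i$, the case $i=0$ being clear. Let $x$ satisfy them. Since $x_i\in I_i\subseteq J_i\subseteq X_i^{i-1}$, the point $x$ also satisfies the conditions for $i-1$, so its first $i-1$ pairs are the given ones. By \eqref{eq:invariant}, its interval $K_i$ contains $J_i$.

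This interval cannot extend past $z_i$. For a wall step, $z_i$ is an endpoint of $X_i^{i-1}$. For an obstacle step, the intervals of $O_i$ meet $J_1,\dots,J_{i-1}$ and contain $x_{i+1},\dots,x_d$, the latter because $x_c\in X_c^i$. So $K_i$ contains $I_i$ and has the endpoint $z_i\in P_i$. Hence the $i$th pair of $x$ is $(I_i,z_i)$.
\end{proof}

Take $i=d$ in the claim. The points with a given label are exactly the generic points of $I_1\times\dots\times I_d$. The closures of these products therefore form a decomposition of $F$, and it remains to count the labels.

\paragraph{Counting the labels.}
The \emph{type} of a label records, for each $i$, the length $\lambda_i$ of $P_i$ and which half of $P_i$ is $I_i$. There are at most $(2h)^d$ types. Fix one. After reflecting some coordinates by $x_i\mapsto N-x_i$, we may assume that each $I_i$ is the left half of $P_i$. For a label of this type, write
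\[
P_i=(p_i,p_i+\lambda_i),\qquad J_i=(p_i,z_i).
\]
Here $p_i$ is a multiple of $\lambda_i$, and $p_i+1\le z_i<p_i+\lambda_i$. In an obstacle step, $z_i$ is the lower endpoint of the $i$th interval of $O_i$.

Fix $0<\eps<1/N$. For every obstacle $B$ and every $i$, replace the $i$th interval $[l,u]$ of $B$ by
\[
\bigl[\,l,\ \lambda_i\lceil u/\lambda_i\rceil+\eps u\,\bigr],
\]
and call the resulting box $B'$. The new upper endpoint is a strictly increasing function of $u$, is larger than $u$, and is not an integer. So these boxes form a stretching $\cB'$ of $\cB$. It depends only on the type.

\begin{claim}\label{claim:charge}
For every label of the fixed type, the point $z=(z_1,\dots,z_d)$ is interior to no box of $\cB'$. For every obstacle step $i$, it lies on the lower $i$-facet of $O_i'$.
\end{claim}

\begin{proof}
Let $[l,u]$ be the $c$th interval of an obstacle. It meets $J_c$ if and only if $l<z_c$ and $u>p_c$. If $u>p_c$, the new upper endpoint exceeds $p_c+\lambda_c>z_c$. If $u\le p_c$, the new upper endpoint is less than $p_c+1\le z_c$. Therefore
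\[
\text{the old interval meets } J_c
\quad\Longleftrightarrow\quad
z_c \text{ is interior to the new interval.}
\]
Since $J_1\times\dots\times J_d$ is free, the first assertion follows.

For the second, the $c$th interval of $O_i$ meets $J_c$ for every $c\ne i$. For $c<i$ this holds by the choice of $O_i$. For $c>i$ it holds because that interval contains $X_c^{c-1}\supseteq J_c$. In coordinate $i$, the lower endpoint $z_i$ has not moved.
\end{proof}

Consider a label with at least one obstacle step. Let $\Phi$ be the set of points that are interior to no box of $\cB'$ and lie on the lower $i$-facet of $O_i'$ for every obstacle step $i$. It is compact, and it is nonempty by Claim~\ref{claim:charge}. Let $v$ be its lexicographically largest point. If $v$ were on no $c$-facet of $\cB'$ for some $c$, we could increase $v_c$ slightly and stay in $\Phi$. So $v$ is a vertex of the union of $\cB'$.

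The vertex $v$ and the set of obstacle steps determine the label. In an obstacle step, $z_i=v_i$, and this determines $O_i$. In a wall step, $z_i$ is the upper endpoint of $X_i^{i-1}$, which is determined by the earlier obstacles. Finally, $z_i$ and the type determine $P_i$ and $I_i$. For the same reason, at most one label of the type has no obstacle step. Thus each type has at most $2^d\kappa^*(\cB)+1$ labels, which proves the lemma.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:upper})]
For cubes in general position, the upper bounds follow from Lemmas~\ref{lem:vertices} and~\ref{lem:decomposition}.

In general, increase every side length by $\eps$ and translate the cubes slightly, so that they are in general position and contain the original cubes. This preserves congruence. Take the resulting decompositions and let $\eps\to0$ along a sequence on which the number of boxes is constant and all their endpoints converge. The limit boxes cover $W\setminus U$. Their interiors are disjoint from each other and from the interiors of the cubes. Those with nonempty interior therefore decompose $F$.

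The powers of $n$ are optimal by Theorem~\ref{thm:BSTY}, since at least $\kappa/2^d$ boxes are needed.
\end{proof}

\section{Cubes from unambiguous formulas}\label{sec:construction}

Let $f$ be a nonconstant unambiguous DNF of width at most $k$ on $D$ variables, and let $d\ge2D$. In this section and the next, $f$ and $d$ are fixed and $m$ is a growing integer. We name the first $2D$ coordinates of $\RR^d$ as $s_1,t_1,\dots,s_D,t_D$.

Suppose that we are given, for each $i\le D$, a set
\[
G_i=\{g_{i,0}<g_{i,1}<\dots<g_{i,2m-1}\}
\]
of positive reals. Choose $w$ larger than all of them. For $e\in\{0,\dots,2m-1\}^D$, the \emph{test point} $p(e)$ has $s_i=t_i=g_{i,e_i}$ for $i\le D$, and all remaining coordinates equal to $w/2$.

\begin{lemma}[a simple union that computes $f$]\label{lem:cubes}
There is a family of $O(m^k)$ congruent cubes in general position such that
\begin{enumerate}
\item their union has $O(m^k)$ vertices;
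\item if $f(e\bmod2)=1$ then $p(e)$ is interior to one of the cubes, and if $f(e\bmod 2)=0$ then $p(e)$ lies in none of them.
\end{enumerate}
The implied constants depend only on $f$ and $d$.
\end{lemma}

\begin{proof}
For each $i$, choose numbers
\[
0<a_{i,0}<g_{i,0}<a_{i,1}<\dots<g_{i,2m-1}<a_{i,2m}<w.
\]
Let $\delta_0$ be the smallest gap in these sequences. For $0\le c<2m$ and $0<\delta<\delta_0$, define a quadrant in the $(s_i,t_i)$-plane by
\[
Q_{i,c}(\delta)=
\begin{cases}
\{s_i\ge a_{i,c}+\delta,\ \ t_i\le a_{i,c+1}-\delta\} & \text{if $c$ is even},\\
\{t_i\ge a_{i,c}+\delta,\ \ s_i\le a_{i,c+1}-\delta\} & \text{if $c$ is odd}.
\end{cases}
\]
The point $(g_{i,c},g_{i,c})$ is interior to this quadrant, and $(g_{i,c'},g_{i,c'})$ is outside it for $c'\ne c$. Moreover,
\begin{equation}\label{eq:disjoint}
Q_{i,c}(\delta)\cap Q_{i,c'}(\delta')=\emptyset
\qquad\text{if $c$ is even and $c'$ is odd.}
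\end{equation}
Indeed, a common point would give $a_{i,c}<a_{i,c'+1}$ and $a_{i,c'}<a_{i,c+1}$, and hence $c=c'$.

\paragraph{The cubes.}
Let $T$ be a term of $f$ with variable set $V(T)$. An \emph{index} of $T$ is a tuple $c=(c_i)_{i\in V(T)}$ with entries in $\{0,\dots,2m-1\}$ whose parities satisfy $T$. Each term has at most $m^k$ indices. Choose distinct numbers $\delta(T,c)\in(0,\delta_0)$ so that $\delta(T,c)$ strictly decreases whenever an entry of $c$ increases. Let
\[
R(T,c)=\bigl\{x\in\RR^d : (s_i,t_i)\in Q_{i,c_i}(\delta(T,c))\ \text{ for all } i\in V(T)\bigr\}.
\]
We cut a \emph{term cube} $K(T,c)$ of side $4w$ out of $R(T,c)$. In each constrained coordinate, its interval starts at the threshold and extends in the permitted direction. In each other coordinate, we take a generic interval of length $4w$ containing $[-w,2w]$ in its interior. The term cubes are in general position and lie in $[-4w,5w]^d$. Inside the open box $Z=(-w,2w)^d$, the cube $K(T,c)$ coincides with $R(T,c)$.

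We add $O(1)$ \emph{guard cubes} of side $4w$. They are disjoint from $[0,w]^d$, and their interiors cover $[-4w,5w]^d\setminus Z$. Such a finite family exists for $w=1$ by compactness, and we scale it. A small perturbation of the guards puts the whole family in general position.

The test point $p(e)$ lies in no guard. It lies in $K(T,c)$ exactly when $e_i=c_i$ for all $i\in V(T)$, and then it is an interior point. This proves the second assertion.

\paragraph{The vertices.}
Only $O(1)$ vertices lie on guards alone. Let $v$ be a vertex lying on a term cube $K(T,c)$. It is not interior to a guard, so $v\in Z$. Any two terms require opposite values of some variable. By \eqref{eq:disjoint}, all term cubes containing $v$ therefore belong to the same term $T$.

Fix $i\in V(T)$. Let $y_i$ be the $s_i$-coordinate of $v$ if $T$ requires the value $0$ for variable $i$, and its $t_i$-coordinate otherwise. Then $y_i>a_{i,c_i}$. We claim that
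\begin{equation}\label{eq:local}
y_i<a_{i,c_i+3}\qquad\text{whenever } c_i+2<2m.
\end{equation}
Let $c^+$ be obtained from $c$ by adding $2$ to $c_i$. Since $\delta(T,c^+)<\delta(T,c)$, the point $v$ strictly satisfies every inequality defining $R(T,c^+)$, except possibly the lower bound on $y_i$. But $v$ is not interior to $K(T,c^+)$. Hence $y_i\le a_{i,c_i+2}+\delta(T,c^+)<a_{i,c_i+3}$, as claimed.

Suppose that $v$ also lies on $K(T,c')$ and that $c_i'>c_i$. Then \eqref{eq:local} gives $a_{i,c_i'}<y_i<a_{i,c_i+3}$, so $c_i'=c_i+2$. By symmetry, $|c_i'-c_i|\le2$ for all $i\in V(T)$. Thus, once $(T,c)$ is fixed, every cube containing $v$ is a guard or one of at most $3^k$ specified term cubes. Each coordinate of $v$ is an endpoint of one of these cubes. So every term cube carries $O(1)$ vertices, and the first assertion follows.
\end{proof}

\section{Lower bound for semialgebraic cells}\label{sec:lower}

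We now choose the sets $G_i$. A \emph{subgrid} of $G=G_1\times\dots\times G_D$ is a product in which the $i$th factor consists of consecutive elements of $G_i$. A nonempty intersection of subgrids is a subgrid.

\begin{lemma}[cells on a stretched grid]\label{lem:grid}
For all $D$ and $b$ there is a constant $A$ with the following property. For every $m$, there are sets $G_1,\dots,G_D$, each of $2m$ positive reals, such that the intersection of $G$ with any $b$-cell in $\RR^D$ is a union of at most $A$ subgrids.
\end{lemma}

\begin{proof}
Let $M=(b+1)^D$, an upper bound on the number of monomials of degree at most $b$. Choose $G_1,G_2,\dots\subset[1,\infty)$ in order. Let $\gamma_i$ be the maximum of $1$ and all elements of the earlier sets, and make the ratio of any two consecutive elements of $G_i$ larger than $(M\gamma_i^b)^2$.

It suffices to show that for every polynomial $P$ of degree at most $b$, the grid can be partitioned into $O_{D,b}(1)$ subgrids on each of which $P$ has constant sign. We can then take a common refinement for the polynomials defining the cell. We use induction on the number of variables occurring in $P$. If $P$ has at most one monomial, its sign is constant on $G$.

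Consider two distinct monomials $c_\alpha x^\alpha$ and $c_\beta x^\beta$ of $P$, and let $i$ be the largest index with $\alpha_i\ne\beta_i$. On $G$, the absolute value of their ratio is within a factor $\gamma_i^b$ of
\[
\rho(x_i)=|c_\alpha/c_\beta|\,x_i^{\alpha_i-\beta_i}.
\]
The function $\rho$ is monotone, and at most one element of $G_i$ has $\rho(x_i)\in[(M\gamma_i^b)^{-1},M\gamma_i^b]$. So $G_i$ splits into at most three consecutive ranges, one of them a single \emph{exceptional} value. On each nonexceptional range, one of the two monomials exceeds $M$ times the other in absolute value, whatever the other coordinates are.

Make these cuts for all pairs of monomials. This gives at most $3^{M^2}$ subgrids. If a subgrid lies in the exceptional range of some pair, then a variable occurring in $P$ is constant on it. We substitute its value and apply the inductive hypothesis. On any other subgrid, one fixed monomial exceeds the sum of all the others in absolute value, so it determines the sign of $P$.
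\end{proof}

\begin{lemma}[certificates force many cells]\label{lem:cover}
Construct the cubes of Lemma~\ref{lem:cubes} from the sets of Lemma~\ref{lem:grid}. Any family of $b$-cells whose union is the free space has at least $m^{C_0(f)}/A$ members.
\end{lemma}

\begin{proof}
Put $C=C_0(f)$, and choose $z\in f^{-1}(0)$ with no certificate of size less than $C$. Call $p(e)$ \emph{hard} if $e\bmod2=z$. There are $m^D$ hard points, and all of them lie in the free space.

The test points form a copy of $G$ in a $D$-dimensional affine subspace, and a $b$-cell restricts to a $b$-cell of this subspace. So the test points in any one cell of the family form a union of at most $A$ subgrids. The cell is contained in the free space. By Lemma~\ref{lem:cubes}, every point $p(e)$ of these subgrids has $f(e\bmod2)=0$.

Let $H$ be one of the subgrids, and suppose that it contains a hard point. Let $S$ be the set of coordinates in which $H$ has a single value. In every other coordinate, $H$ contains indices of both parities. Hence every input that agrees with $z$ on $S$ occurs as $e\bmod 2$ for a point of $H$. This means that $S$ is a certificate for $z$, so $|S|\ge C$, and $H$ contains at most $m^{D-C}$ hard points.

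One cell therefore contains at most $Am^{D-C}$ of the $m^D$ hard points.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:lower})]
Let $f$ be a nonconstant unambiguous DNF of width at most $k$ on $D\le d/2$ variables. For large $n$, choose $m=\Theta(n^{1/k})$ so that Lemma~\ref{lem:cubes} uses at most $n$ cubes. Add disjoint congruent cubes far away, in general position, until there are exactly $n$. This affects neither the test points nor the proof of Lemma~\ref{lem:cover}. The union has $O(n)$ vertices, and its free space needs
\[
\Omega\bigl(m^{C_0(f)}\bigr)=\Omega\bigl(n^{C_0(f)/k}\bigr)
\]
cells. Scaling makes the cubes unit cubes and preserves the class of $b$-cells. So we may take $\alpha_d$ to be the largest ratio $C_0(f)/k$ among such formulas.

For $k\ge2$ and $D=2k-1$, consider the cyclic formula
\[
f=\bigvee_{i\in\mathbb{Z}/D\mathbb{Z}}
\bigl(x_i\wedge\neg x_{i+1}\wedge\dots\wedge\neg x_{i+k-1}\bigr).
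\]
For $i\ne j$, one of $j-i$ and $i-j$ lies in $\{1,\dots,k-1\}$ modulo $D$, so the formula is unambiguous. It vanishes at the all-zero input and equals $1$ at every input with exactly one $1$. Hence $C_0(f)=2k-1$, and $\alpha_d\ge2-1/k$ for $d\ge4k-2$. The case $k=2$ gives $\alpha_d\ge3/2$ for all $d\ge6$.

Finally, Theorem~\ref{thm:DNF} with $t=\lfloor\sqrt{d/2}\rfloor$ gives $\alpha_d=\Omega(\sqrt d)$.
\end{proof}

\end{document}
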